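\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Dr}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mer}{\mathcal{M}^{\times}}
\newcommand{\An}{\mathcal{A}^{\times}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\too}{\longrightarrow}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\qd}{qd}

\newtheorem{Lem}{Lemma}
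\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Rem}[Lem]{Remark}

\title[Divisors of quaternionic rigid meromorphic cocycles]{On the divisors of quaternionic rigid meromorphic cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Gehrmann locates the divisors of rigid meromorphic cocycles for inner forms of $\SL_2$ over number fields and shows that these divisors span a group of infinite rank.
We give a simpler proof of the full theorem.
It uses neither Bieri--Eckmann duality, nor the description of invertible analytic functions by harmonic cochains, nor the structure of any Hecke module.
Its main tools are a change of coordinates on the symmetric space and one infinite product.
\end{abstract}

\maketitle

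\tableofcontents

\subsection*{Introduction}
Darmon and Vonk proved in \cite{DV} that the zeros and poles of a rigid meromorphic cocycle for $\SL_2(\Z[1/p])$ lie in finitely many orbits of real quadratic points, and that the group of such cocycles has infinite rank.
Gehrmann extended both statements to quaternion algebras over arbitrary number fields (see \cite{Ge}, Theorem 14, which is Theorem \ref{main} below).
This note gives a simpler proof of his theorem.

The proof in \cite{Ge} has two halves.
The first computes cohomology with values in divisors by means of the theorem of Borel and Serre that arithmetic groups are virtual duality groups.
The second lifts divisors to functions.
It combines van der Put's description of the invertible analytic functions with two assertions on Hecke modules, whose proofs are only indicated there: the lifting obstructions form a torsion module, and the divisor valued classes form, up to $\Z$-torsion, a torsion-free one.
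The recent extensions to orthogonal groups in \cite{Ge2} and \cite{GS} also rely on duality, and the latter on a generalization of van der Put's theorem.

We replace each half by a direct observation.
Let $\Gamma$ be the $\p$-arithmetic group and $Y\cong\R^d$ its Archimedean symmetric space.
If $\Gamma$ is torsion-free, the orbit of a point $x$ of the $p$-adic upper half plane contributes the compactly supported cohomology of $\Gamma_x\backslash Y$.
In suitable coordinates this manifold is
$$(S^1)^t\times\R^{d-t},$$
where $t=0$ unless $x$ is quadratic.
This settles the first half.

For the second half no information on invertible analytic functions is needed.
Divisors of degree zero over every simplex of the Bruhat--Tits tree lift to functions, canonically up to a constant, by an infinite product.
The obstruction to removing the constants from \emph{one} cohomology class involves only finitely many elements of $\C_p^{\times}$, and the same elements serve for all its Hecke translates.
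For a well-chosen class, infinitely many translates are non-torsion and have disjoint supports.
Hence infinitely many independent combinations of them lift.

The passage to arithmetic groups via the tree and Shapiro's Lemma, the treatment of torsion and the use of Dirichlet's unit theorem follow \cite{Ge}, which in turn is related to work of Ash \cite{Ash}.
Lemma \ref{compare} is standard (cf.~\cite{AS}, Proposition 4.2, and \cite{Br}, Section VIII.7), and the geometry behind it also underlies the theorem of Borel and Serre.
Infinite products of the kind we use are classical (see \cite{FvdP}, Section 2.7).
Building cocycles from divisors of degree zero and removing obstructions with Hecke operators are ideas from \cite{DV} and \cite{GMX}.
Apart from basic topology and homological algebra, we quote only the standard covering of the $p$-adic upper half plane, weak and strong approximation, the unit theorem and classical reduction theory.

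\subsection*{Setup}
Let $F$ be a number field, $\p$ a prime of $F$ above $p$ and $\C_p$ a completed algebraic closure of $F_\p$.
Let $B$ be a quaternion algebra over $F$ with a fixed isomorphism $B\otimes_F F_\p\cong M_2(F_\p)$, and let $G$ be its norm one group.
If $B$ is split, we take $B=M_2(F)$.
Suppose that $B$ is split at exactly $r_1(B)$ real places and that $F$ has $r_2$ complex places.
Then $G(F)$ acts on the product $Y$ of $r_1(B)$ hyperbolic planes and $r_2$ hyperbolic $3$-spaces.
The number of factors and the dimension of $Y$ are
$$r=r_1(B)+r_2\qquad\mbox{and}\qquad d=2r_1(B)+3r_2.$$
We assume $r\geq 1$ (see Remark \ref{definite}).
The strong approximation theorem then says that $G(F)$ is dense in the group $G(\A_F^{\infty})$ of finite adelic points (\cite{PR}, Theorem 7.12).

Throughout, $\Gamma$ is a $\p$-arithmetic congruence subgroup: $\Gamma=G(F)\cap K$ for a compact open subgroup $K\subseteq G(\A_F^{\p,\infty})$.
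It may have torsion.
Stabilizers are denoted by subscripts.

\section{The $p$-adic upper half plane}

\subsection{Divisors and quadratic points}
We regard the points of
$$\Dr=\PP(\C_p)\smallsetminus\PP(F_\p)$$
as lines in $\C_p^2$.
Let $\Sigma=\mathcal{V}\sqcup\mathcal{E}$ be the set of vertices and open edges of the Bruhat--Tits tree.
The reduction map $\red\colon\Dr\to\Sigma$ is $\SL_2(F_\p)$-equivariant, and we write $\Dr_\sigma$ for its fibre over $\sigma$.
We need two of its basic properties, in which $\PP(\C_p)$ carries the chordal metric (see \cite{DT}, Section 1).
\begin{enumerate}[(a)]
\item The preimages of the closed balls of integral radius around the standard vertex are affinoids at positive distance from $\PP(F_\p)$. They form an admissible covering of $\Dr$.
\item If $\sigma$ has distance at least $n$ from the standard vertex, then $\Dr_\sigma$ lies in a disc of radius $|\varpi|^n$ around a point $a_\sigma\in\PP(F_\p)$. Here $\varpi$ is a uniformizer of $F_\p$.
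\end{enumerate}
For $X\subseteq\Dr$ let $\Div^\dagger(X)$ be the group of functions $X\to\Z$ whose support meets each affinoid of $\Dr$ in a finite set.
By (a) we have
\begin{equation}\label{product}
\Div^\dagger(X)=\prod_{\sigma\in\Sigma}\Z[X\cap\Dr_\sigma].
\end{equation}
Let $\Div^\dagger_0(X)$ be the subgroup of elements all of whose components have degree zero.
The groups $\Gamma_\sigma$ are arithmetic.
Since $\Gamma$ is dense in $\SL_2(F_\p)$, it has three orbits on $\Sigma$.

The annihilator of a line $x\in\Dr$ is a left ideal of $B\otimes_F\C_p$ of dimension two, that is, a point of the Brauer--Severi variety of $B$.
If it is defined over a quadratic extension $F(x)$ of $F$, we call $x$ \emph{quadratic} and let $t(x)$ be the number of Archimedean places of $F$ that split in $F(x)$.
For all other points we put $t(x)=0$.
Finally, we set $\Dr^{\qd,r}=\{x\in\Dr\mid t(x)=r\}$.

\begin{Lem}\label{stab}
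The algebra $E_x=\{b\in B\mid bx\subseteq x\}$ is isomorphic to $F(x)$ if $x$ is quadratic, and equals $F$ otherwise.
In the first case $\Gamma_x$ has finite index in the group of units of relative norm one of the ring of integers of $E_x$.
In the second case $\Gamma_x\subseteq\{\pm1\}$.
We always have $t(x)\leq r$.
\end{Lem}
\begin{proof}
The eigenvalue on $x$ is a homomorphism $\lambda\colon E_x\to\C_p$.
It is injective, because the kernel of a non-zero element of $M_2(F_\p)$ is zero or an $F_\p$-rational line.
So $E_x$ is a subfield of $B$, hence of degree at most two over $F$.
If $\beta\in E_x\smallsetminus F$, then $\beta-\lambda(\beta)$ generates the annihilator of $x$, and $x$ is quadratic with $F(x)=\lambda(E_x)$.
Conversely, if $x$ is quadratic, then $bx\subseteq x$ is a single linear equation with coefficients in $F(x)$, so $\dim_F E_x\geq2$.

The claims on $\Gamma_x$ follow since it is the intersection of $E_x$ with the arithmetic group $\Gamma_{\red(x)}$.
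A place that splits in a quadratic subfield of $B$ splits $B$, which gives $t(x)\leq r$.
\end{proof}

\subsection{Functions with prescribed divisor}
Write $\Mer$ for the group of non-zero rigid meromorphic functions on $\Dr$.
The kernel of the divisor map $\Div\colon\Mer\to\Div^\dagger(\Dr)$ is the group $\An$ of invertible analytic functions.
The preimage of $\Div^\dagger(X)$ is denoted by $\Mer(X)$.
The first assertion below is due to van der Put; one product proves both.

\begin{Pro}\label{weier}
The divisor map is surjective.
Moreover, there is an $\SL_2(F_\p)$-stable subgroup $\mathcal{P}\subseteq\Mer$ for which the sequence
\begin{equation}\label{Pseq}
0\too\C_p^\times\too\mathcal{P}\xrightarrow{\ \Div\ }\Div^\dagger_0(\Dr)\too0
\end{equation}
is exact.
\end{Pro}
\begin{proof}
Call a family $(f_\sigma)_{\sigma\in\Sigma}$ of non-zero rational functions \emph{convergent} if $f_\sigma\to1$ uniformly on each affinoid of $\Dr$ as $\sigma$ leaves the finite subsets of $\Sigma$.
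Then $\prod_\sigma f_\sigma$ lies in $\Mer$ and has divisor $\sum_\sigma\Div(f_\sigma)$.

Choose a coordinate $z$ on $\PP_{\C_p}$ whose pole lies in $\Dr$, so that $\PP(F_\p)$ becomes a compact subset of $\C_p$.
Given $D\in\Div^\dagger(\Dr)$, consider the finite products
$$f_\sigma=\prod_{x\in\Dr_\sigma}\left(\frac{z-x}{z-a_\sigma}\right)^{D(x)},$$
where $z-\infty$ stands for $1$.
We have
$$\left|\frac{z-x}{z-a_\sigma}-1\right|=\frac{|x-a_\sigma|}{|z-a_\sigma|}.$$
On a fixed affinoid the denominator is bounded below by (a), and the numerator tends to zero uniformly in $x\in\Dr_\sigma$ by (b).
By the ultrametric inequality the family $(f_\sigma)$ is convergent.
Its product has divisor $D$.

Let $\mathcal{P}$ consist of the products of those convergent families in which $f_\sigma$ has neither zeros nor poles on $\PP(\C_p)\smallsetminus\Dr_\sigma$.
This is an $\SL_2(F_\p)$-stable group which contains $\C_p^\times$ and maps to $\Div^\dagger_0(\Dr)$.
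It maps onto $\Div^\dagger_0(\Dr)$, because for $D$ in that group the factors $z-a_\sigma$ above cancel.
If such a product has trivial divisor, then every $f_\sigma$ is constant, and so is the product.
\end{proof}

\section{Rigid meromorphic cocycles}

\subsection{Compactly supported cohomology}
Let $\Delta_0\subseteq\Z[\PP(F)]$ be the group of elements of degree zero.
For a subgroup $\Lambda\subseteq G(F)$ and a $\Lambda$-module $M$ one defines
$$\HH^i_c(\Lambda,M)=\begin{cases}
\HH^{i-1}(\Lambda,\Hom_\Z(\Delta_0,M))&\mbox{if $B$ is split,}\\
\HH^i(\Lambda,M)&\mbox{otherwise.}
\end{cases}$$
The functor $\Hom_\Z(\Delta_0,-)$ is exact and preserves products.
Thus long exact sequences, corestriction, the Hochschild--Serre spectral sequence and Shapiro's Lemma are available in both cases.
In particular, if $\Gamma$ acts on a product $\prod_{\sigma\in\Sigma}M_\sigma$ through isomorphisms $\gamma\colon M_\sigma\to M_{\gamma\sigma}$, then
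\begin{equation}\label{shapiro}
\HH^i_c\Bigl(\Gamma,\prod_{\sigma\in\Sigma}M_\sigma\Bigr)\cong\bigoplus_{\sigma\in\Gamma\backslash\Sigma}\HH^i_c(\Gamma_\sigma,M_\sigma).
\end{equation}

We recall what reduction theory says about a torsion-free arithmetic subgroup $\Lambda\subseteq G(F)$ (see \cite{Bo}, \S8 and \S17).
It acts freely and properly discontinuously on $Y$.
If $B$ is non-split, the manifold $N=\Lambda\backslash Y$ is compact.
If $B$ is split, use upper half space coordinates $(w_v,h_v)\in F_v\times\R_{>0}$ on the factors of $Y$.
A horoball at $g\infty$, for $g\in G(F)$, is the translate by $g$ of a set $\{\prod_v h_v^{[F_v:\R]}\geq C\}$ with $C>0$.
It is contractible.
There is a $\Lambda$-stable family of disjoint horoballs, one at each point of $\PP(F)$.
If $U$ is their union, the complement $N$ of the interior of $\Lambda\backslash U$ in $\Lambda\backslash Y$ is a compact manifold with boundary.
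As the horoballs shrink, these manifolds exhaust $\Lambda\backslash Y$.

\begin{Lem}\label{compare}
Let $\Lambda\subseteq G(F)$ be a torsion-free arithmetic subgroup.
Then $\HH^i_c(\Lambda,M)$ is the compactly supported cohomology of the local system on $\Lambda\backslash Y$ attached to $M$.
In particular, for every discrete $\Lambda$-set $S$ we have
$$\HH^i_c(\Lambda,\Z[S])\cong\HH^i_c(\Lambda\backslash(Y\times S),\Z).$$
These isomorphisms are natural and compatible with conjugation by $G(F)$.
\end{Lem}
\begin{proof}
In the non-split case the first claim holds because $Y$ is contractible and $\Lambda\backslash Y$ is compact.
In the split case the relative singular chain complex $C_\bullet(Y,U)$ consists of free $\Z[\Lambda]$-modules, and its only homology is $\Delta_0$ in degree one.
Hence
$$\HH^i(\Lambda\backslash Y,\Lambda\backslash U;M)=\Ext^{i-1}_{\Z[\Lambda]}(\Delta_0,M)=\HH^i_c(\Lambda,M).$$
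Now pass to the limit over shrinking horoballs.

The local system attached to $\Z[S]$ is $\pi_!\Z$, where $\pi\colon\Lambda\backslash(Y\times S)\to\Lambda\backslash Y$ is the covering map.
Since $\pi$ has discrete fibres, $R^q\pi_!\Z=0$ for $q>0$, and the second claim follows.
None of these identifications involves a choice.
\end{proof}

\begin{Cor}\label{finite}
Let $\Lambda$ be either $\Gamma$ or an arithmetic subgroup of $G(F)$.
Then $\HH^i_c(\Lambda,-)$ commutes with direct limits, and $\HH^i_c(\Lambda,L)$ is finitely generated for every finitely generated abelian group $L$ with trivial action.
\end{Cor}
\begin{proof}
For torsion-free arithmetic groups this follows from Lemma \ref{compare}: compactly supported sheaf cohomology on a locally compact space commutes with direct limits (\cite{Go}, Section II.4.12), and $\HH^i_c(\Lambda,L)=\HH^i(N,\partial N;L)$.
Any arithmetic group has a torsion-free normal subgroup of finite index, and inherits both properties by the Hochschild--Serre spectral sequence.
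To treat $\Gamma$, orient each edge of the tree from its even to its odd vertex.
Taking differences along edges gives a natural exact sequence of $\Gamma$-modules
$$0\too M\too M^{\mathcal{V}}\too M^{\mathcal{E}}\too0.$$
Its long exact sequence and \eqref{shapiro} reduce both claims to the groups $\Gamma_\sigma$.
\end{proof}

\subsection{Cohomology with values in divisors}
The following proposition contains \cite{Ge}, Propositions 8 and 11.
We put $\binom{t}{k}=0$ unless $0\leq k\leq t$.

\begin{Pro}\label{div}
For every $\Gamma$-stable subset $X\subseteq\Dr$ the inclusions of the orbits induce an isomorphism
$$\bigoplus_{\Gamma x\subseteq X}\HH^i_c(\Gamma,\Div^\dagger(\Gamma x))\cong\HH^i_c(\Gamma,\Div^\dagger(X)).$$
The summand attached to $\Gamma x$ is finitely generated of rank $\binom{t(x)}{d-i}$.
It is zero for $i<d-t(x)$ and infinite cyclic for $i=d-t(x)$.
\end{Pro}
\begin{proof}
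By \eqref{product} and \eqref{shapiro} we have, naturally in $X$,
$$\HH^i_c(\Gamma,\Div^\dagger(X))\cong\bigoplus_{\sigma\in\Gamma\backslash\Sigma}\HH^i_c(\Gamma_\sigma,\Z[X\cap\Dr_\sigma]).$$
A $\Gamma$-orbit that meets $\Dr_\sigma$ does so in a single $\Gamma_\sigma$-orbit.
So Corollary \ref{finite} gives the decomposition, and the summand attached to $\Gamma x$ is $\HH^i_c(\Lambda,\Z[\Lambda x])$ with $\Lambda=\Gamma_{\red(x)}$.

Choose a torsion-free normal subgroup $\Lambda'\subseteq\Lambda$ with finite quotient $Q$.
The group $Q$ permutes the components of $\Lambda'\backslash(Y\times\Lambda x)$ transitively.
One of them is $\Lambda'_x\backslash Y$, and its stabilizer is the image $Q_x$ of $\Gamma_x$.
Lemma \ref{compare} and Lemma \ref{torus} below therefore give isomorphisms of $Q$-modules
$$\HH^j_c(\Lambda',\Z[\Lambda x])\cong\Z[Q/Q_x]^{\binom{t(x)}{d-j}}.$$
Such a module has invariants $\Z^{\binom{t(x)}{d-j}}$ and finite higher cohomology groups.
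The remaining claims can now be read off from the Hochschild--Serre spectral sequence.
\end{proof}

\begin{Lem}\label{torus}
Let $x\in\Dr$, put $t=t(x)$ and let $\Pi\subseteq\Gamma_x$ be a torsion-free subgroup of finite index.
Then
$$\Pi\backslash Y\cong(S^1)^t\times\R^{d-t}.$$
The group $\HH^j_c(\Pi\backslash Y,\Z)$ is free of rank $\binom{t}{d-j}$, and $\Gamma_x$ acts trivially on it.
\end{Lem}
\begin{proof}
If $x$ is not quadratic, then $\Gamma_x\subseteq\{\pm1\}$ acts trivially on $Y\cong\R^d$ and the claims are clear.
Otherwise consider the factor of $Y$ at a place $v$.
If $v$ splits in $E_x$, we may diagonalize $E_x$ over $F_v$.
The matrix $\mathrm{diag}(a,a^{-1})$ sends $(w,h)\in F_v\times\R_{>0}$ to $(a^2w,|a|^2h)$.
So it translates the coordinate $\log h$ by $2\log|a|$ and multiplies the coordinate $w/h$ by $a^2/|a|^2$.
If $v$ does not split in $E_x$, the factor is a hyperbolic plane on which $\Gamma_x$ acts by rotations about a point, and we identify it with $\R^2$ by polar coordinates.
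Altogether, $Y=\R^t\times\R^{d-t}$ and
$$\gamma(u,y)=(u+\tau(\gamma),\,\rho(\gamma)y)\qquad\mbox{for }\gamma\in\Gamma_x,$$
where $\rho$ is a homomorphism to a compact torus $\mathbb{T}\subseteq\mathrm{SO}(d-t)$.

By Lemma \ref{stab} and Dirichlet's unit theorem, $\tau$ maps $\Pi$ isomorphically onto a lattice in $\R^t$.
Hence there is a continuous homomorphism $\phi\colon\R^t\to\mathbb{T}$ with $\phi\circ\tau=\rho$ on $\Pi$.
In the coordinates $(u,\phi(u)^{-1}y)$ the group $\Pi$ acts by translations of $u$ alone.
This gives the homeomorphism, and thus $\HH^j_c(\Pi\backslash Y,\Z)\cong\HH^{j-d+t}((S^1)^t,\Z)$.
The action of $\Gamma_x$ on $\Pi\backslash Y$ factors through that of the connected group $\R^t\times\mathbb{T}$, so it is trivial on cohomology.
\end{proof}

\begin{Def}
The \emph{support} $\supp(D)$ of a class $D\in\HH^i_c(\Gamma,\Div^\dagger(\Dr))$ is the union of the orbits at which $D$ has a non-zero component in Proposition \ref{div}.
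\end{Def}

\subsection{Cohomology with values in meromorphic functions}
The elements of $\HH^i_c(\Gamma,\Mer)$ are the \emph{rigid meromorphic cocycles} of degree $i$.

\begin{Thm}[Gehrmann]\label{main}
The following hold for every $\p$-arithmetic congruence subgroup $\Gamma\subseteq G(F)$.
\begin{enumerate}[(i)]
\item For $J\in\HH^{d-r}_c(\Gamma,\Mer)$ the set $\supp(\Div(J))$ consists of finitely many $\Gamma$-orbits, all contained in $\Dr^{\qd,r}$.
\item If $X\subseteq\Dr$ is $\Gamma$-stable, then $\HH^{d-r}_c(\Gamma,\Mer(X))$ maps isomorphically onto
$$\{J\in\HH^{d-r}_c(\Gamma,\Mer)\mid\supp(\Div(J))\subseteq X\}.$$
For $X=\Dr^{\qd,r}$ this is all of $\HH^{d-r}_c(\Gamma,\Mer)$.
\item For $i<d-r$ the map $\HH^i_c(\Gamma,\An)\to\HH^i_c(\Gamma,\Mer)$ is an isomorphism.
\item For $d-r\leq i\leq d-1$ its cokernel has countably infinite rank.
\end{enumerate}
\end{Thm}
\begin{proof}
Since $t(x)\leq r$, Proposition \ref{div} gives (i).
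It also shows that $\HH^i_c(\Gamma,\Div^\dagger(X))$ vanishes for $i<d-r$ and all $\Gamma$-stable $X$.
By Proposition \ref{weier} the sequence
$$0\too\Mer(X)\too\Mer\too\Div^\dagger(\Dr\smallsetminus X)\too0$$
is exact.
Its long exact sequence gives (ii) and, for $X=\emptyset$, also (iii).

The cokernel in (iv) is the image of $\HH^i_c(\Gamma,\Mer)$ in $\HH^i_c(\Gamma,\Div^\dagger(\Dr))$.
The latter group is countable, since for $i<d$ only the countably many quadratic points contribute to it.
That the image has infinite rank is Proposition \ref{many} below.
\end{proof}

We first find a large set of quadratic points with many disjoint translates.

\begin{Lem}\label{disjoint}
There are a subgroup $\tG\subseteq G(F)$ containing $\Gamma$ with infinite index and a union $X\subseteq\Dr^{\qd,r}$ of infinitely many $\Gamma$-orbits such that the sets $gX$, $g\in\tG/\Gamma$, are pairwise disjoint.
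\end{Lem}
\begin{proof}
Since $K$ is compact and open, there are a prime $\q\neq\p$ and an isomorphism $B\otimes_F F_\q\cong M_2(F_\q)$ for which $K=\SL_2(\cO_\q)\times K^\q$, where $\cO_\q$ is the ring of integers of $F_\q$.
Let $\tG=G(F)\cap K^\q$ be the group obtained by dropping the condition at $\q$.
It is dense in $\SL_2(F_\q)$ by strong approximation, so $\Gamma=\tG\cap\SL_2(\cO_\q)$ has infinite index in it.

Let $\fl\neq\p,\q$ be a prime at which $B$ splits.
By weak approximation in the $F$-vector space $B$, there is an element $\beta\in B\cap M_2(\cO_\q)$ whose reduced characteristic polynomial
\begin{itemize}
\item is irreducible over $F_\p$,
\item has two distinct real roots at each real place where $B$ splits,
\item is irreducible modulo $\q$, and
\item is an Eisenstein polynomial at $\fl$.
\end{itemize}
Indeed, these are non-empty open conditions at distinct places.
Let $x\subseteq\C_p^2$ be an eigenline of $\beta$.
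By the first two conditions and Lemma \ref{stab}, we have $x\in\Dr^{\qd,r}$ and $E_x=F(\beta)$.
By the third, $F_\q(\beta)$ is a field with ring of integers $\cO_\q[\beta]\subseteq M_2(\cO_\q)$.
Its elements of norm one are integral, so $\tG_x\subseteq\Gamma$.
By the fourth, $E_x$ ramifies at $\fl$.

Varying $\fl$, we thus get such points $x_1,x_2,\ldots$ whose fields are pairwise non-isomorphic over $F$.
They lie in distinct $G(F)$-orbits.
Put $X=\bigcup_n\Gamma x_n$.
If $g\gamma x_n=\gamma'x_m$ with $g\in\tG$ and $\gamma,\gamma'\in\Gamma$, then $n=m$ and $(\gamma')^{-1}g\gamma\in\tG_{x_n}\subseteq\Gamma$.
Hence $g\in\Gamma$.
\end{proof}

Of Hecke operators we need only the definition.
Fix a free resolution $R_\bullet$ of $\Z$ over $\Z[G(F)]$.
Put $C^i(M)=\Hom_\Z(R_{i-1},\Hom_\Z(\Delta_0,M))$ if $B$ is split and $C^i(M)=\Hom_\Z(R_i,M)$ otherwise.
For every subgroup $\Lambda\subseteq G(F)$ and every $\Lambda$-module $M$, the complex $C^\bullet(M)^\Lambda$ computes $\HH^\bullet_c(\Lambda,M)$.
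If $M$ is a $G(F)$-module and $g\in G(F)$, the finite sum
$$T_g\,c=\sum_{h\in\Gamma g\Gamma/\Gamma}hc$$
defines an endomorphism of the complex $C^\bullet(M)^\Gamma$.
It is natural in $M$, and so it commutes with connecting homomorphisms.

\begin{Pro}\label{many}
For $d-r\leq i\leq d-1$ the image of $\HH^i_c(\Gamma,\mathcal{P})$ in $\HH^i_c(\Gamma,\Div^\dagger(\Dr))$ has infinite rank.
\end{Pro}
\begin{proof}
Take $\tG$ and $X$ as in Lemma \ref{disjoint}.
The degrees of the components in \eqref{product} give an exact sequence
$$0\too\Div^\dagger_0(X)\too\Div^\dagger(X)\too\Z^{\red(X)}\too0.$$
The group $\HH^i_c(\Gamma,\Div^\dagger(X))$ has infinite rank by Proposition \ref{div}, whereas $\HH^i_c(\Gamma,\Z^{\red(X)})$ is finitely generated by \eqref{shapiro} and Corollary \ref{finite}.
So there is a cocycle $c\in C^i(\Div^\dagger_0(X))^\Gamma$ whose class in $\HH^i_c(\Gamma,\Div^\dagger(X))$ has infinite order.
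Let $g_1,g_2,\ldots$ represent the double cosets $\Gamma\backslash\tG/\Gamma$.
There are infinitely many, since each is a finite union of cosets.

\emph{The classes of the $T_{g_j}c$ in $\HH^i_c(\Gamma,\Div^\dagger(\Dr))$ are linearly independent.}
Suppose that a finite sum $\sum_k n_kT_{g_k}c$ is a coboundary, and restrict all divisors to the set $g_jX$.
This operation is equivariant for $\Gamma\cap g_j\Gamma g_j^{-1}$.
As $hc$ takes values in $\Div^\dagger(hX)$ and the sets $hX$ are disjoint, only the term $n_j\,g_jc$ survives.
Thus the class of $n_jc$ in $\HH^i_c(\Gamma,\Div^\dagger(X))$ restricts to zero on the finite index subgroup $g_j^{-1}\Gamma g_j\cap\Gamma$.
By corestriction it is torsion, and hence $n_j=0$.

\emph{Their lifting obstructions lie in a finitely generated group.}
Let
$$\delta\colon\HH^i_c(\Gamma,\Div^\dagger_0(\Dr))\too\HH^{i+1}_c(\Gamma,\C_p^\times)$$
be the connecting homomorphism of \eqref{Pseq}.
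By Corollary \ref{finite}, the class $\delta[c]$ comes from $\HH^{i+1}_c(\Gamma,L)$ for some finitely generated subgroup $L\subseteq\C_p^\times$, and $\HH^{i+1}_c(\Gamma,L)$ is finitely generated.
Since $G(F)$ acts trivially on $\C_p^\times$, the group $L$ is a $G(F)$-submodule.
Therefore every $\delta[T_{g_j}c]=T_{g_j}\delta[c]$ comes from the same group $\HH^{i+1}_c(\Gamma,L)$.

Consequently, the classes $[T_{g_j}c]$ span a free subgroup of $\HH^i_c(\Gamma,\Div^\dagger_0(\Dr))$ which injects into $\HH^i_c(\Gamma,\Div^\dagger(\Dr))$ and meets the kernel of $\delta$ in a group of infinite rank.
The kernel of $\delta$ is the image of $\HH^i_c(\Gamma,\mathcal{P})$, so we are done.
\end{proof}

\begin{Rem}\label{definite}
The assumption $r\geq1$ is implicit in \cite{Ge}, where $\Dr^{\qd,s}$ is defined only for $s\geq1$.
For $r=0$ parts (iii) and (iv) of Theorem \ref{main} are empty, and the first assertion of (ii) is the left exactness of $\Gamma$-invariants.
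Cocycles of degree zero are then functions on a Mumford curve, and their zeros need not be quadratic.
\end{Rem}

\end{document}
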